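\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Arithmetic progressions in Riesz sequences: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Londner and Olevski\u{\i} studied exponential Riesz sequences in
$L^2(\cS)$, $\cS\subset\T$, whose frequencies contain arithmetic
progressions of unbounded length $N$. They showed that a suitable set
$\cS$ rules out steps of size $O(N^\alpha)$, $\alpha<1$, while steps
of size $O(N)$ are possible for every $\cS$ of positive measure.

We give simpler proofs of both statements. The first needs no kernel
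estimate, and the second needs no inductive gluing of progressions.
The second proof also gives steps of size $o(N)$, which answers the
one-dimensional case of a question of Londner. Progressions of all
lengths are obtained with steps $O(N\log N)$.
\end{abstract}

\keywords{Riesz sequences, arithmetic progressions}

\maketitle

\section{Introduction}

Throughout the paper:

$\Lambda$ is a subset of $\Z$, and
$E(\Lambda):=\{e^{i\lambda t}\}_{\lambda\in\Lambda}$.

$\cS$ is a subset of $\T=\mathbb{R}/2\pi\Z$ of positive measure.

$|\cS|$ and all $L^2$ norms refer to the normalized measure $dt/2\pi$.

The letter $p$ stands for a prime.

\medskip

The system $E(\Lambda)$ is a \emph{Riesz sequence} (RS) in $L^2(\cS)$
if there is $\gamma>0$, called a \emph{lower Riesz bound}, such that
all finite sums satisfy
\[
\Big\|\sum_{\lambda\in\Lambda}c_\lambda e^{i\lambda t}\Big\|_{L^2(\cS)}^2
\ge\gamma\sum_{\lambda\in\Lambda}|c_\lambda|^2 .
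\]
The corresponding upper estimate always holds with constant $1$, by
Parseval's identity.

Sufficiently sparse sets of frequencies work for all $\cS$ at once.
This goes back to Zygmund (\cite{Z}, Ch.~V, Lemma 6.5):

\emph{If $\Lambda\subset\N$ is Hadamard lacunary, then $E(\Lambda)$ is
a RS in every space $L^2(\cS)$.}

When $\cS$ is fixed first, much larger sets are available, as Bourgain
and Tzafriri showed (\cite{BT}, Thm.~2.2):

\emph{Each $L^2(\cS)$ contains a RS $E(\Lambda)$ with $\Lambda$ of
positive density.}

Long arithmetic progressions mark a difference between these two
situations. Sets of positive density contain them, by Szemer\'edi's
theorem, whereas Miheev \cite{M} proved:

\emph{If the progressions in $\Lambda$ have unbounded length, then
$E(\Lambda)$ fails to be a RS in some $L^2(\cS)$.}

\section{Results}

Write $N$ for the length of a progression and $\ell$ for its step.
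Bownik and Speegle (\cite{BS}, Thm.~4.16) found a single set $\cS$
which excludes every $\Lambda$ containing arbitrarily long
progressions with $\ell=o(N^{1/2}\log^{-3}N)$. Londner and
Olevski\u{\i} \cite{LO} then showed that the critical exponent is $1$.
We give simpler proofs of their results. Each of the three theorems
below contains the theorem with the same number in \cite{LO}.

\begin{thm}
For every $\eps\in(0,1)$ there is a set $\cS\subset\T$,
$|\cS|>1-\eps$, with the following property. If, for some $\alpha<1$
and infinitely many $N$, the set $\Lambda$ contains a progression of
length $N$ and step $\ell=O(N^\alpha)$, then $E(\Lambda)$ is not a RS
in $L^2(\cS)$.
\end{thm}

Our set $\cS$ is essentially that of \cite{LO}. The proof there, and
its later versions in \cite{L1,L2}, rescale an integral over $\cS$ and
estimate the tail of the Dirichlet kernel. We replace this by one
multiplication by $1-e^{i\ell t}$ and Parseval's identity.

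\begin{thm}
For every $\cS$ there is a set $\Lambda\subset\N$ such that:
\begin{enumerate}
\item[(i)] $\Lambda$ contains progressions of lengths $N_j\to\infty$
with steps $\ell_j=o(N_j)$;
\item[(ii)] $E(\Lambda)$ is a RS in $L^2(\cS)$.
\end{enumerate}
\end{thm}

In \cite{LO} the steps are $O(N_j)$. Whether $o(N_j)$ is possible is
the one-dimensional case of Problem~1 in \cite{L1}.

We keep two ideas from \cite{LO}: prime steps, selected by means of
Euler's theorem $\sum1/p=\infty$, and the Cauchy--Schwarz estimate in
Lemma~4. In \cite{LO,L1,L2} one proves a lower Riesz bound for each
progression separately. The progressions are then translated and
joined one at a time, using an almost orthogonality lemma and keeping
track of the loss in the bound. This whole stage can be omitted. For a
rapidly growing sequence of steps, the differences between points of
distinct \emph{untranslated} progressions never repeat. Hence the
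Cauchy--Schwarz inequality can be applied once, to all of $\Lambda$,
as in Zygmund's treatment of lacunary series \cite{Z}.

\begin{thm}
For every $\cS$ there is a set $\Lambda\subset\N$ satisfying
\textup{(ii)} and
\begin{enumerate}
\item[(i')] for each $N\in\N$, $\Lambda$ contains a progression of
length $N$ and step $\ell\le CN\log(N+1)$, where $C$ is independent
of $N$.
\end{enumerate}
\end{thm}

The bound in \cite{LO} is $C(\alpha)N^\alpha$ for all $\alpha>1$. It
is derived from an estimate of the divisor function, a separate family
of progressions for each $\alpha$, and a diagonal process. Here we
reuse the estimates from the proof of Theorem~2, adding Chebyshev's
bound for the $m$-th prime.

\section{Proof of Theorem 1}

Put $\delta_\ell=c/(\ell\log^2(\ell+1))$, with $c>0$ so small that
$\sum_{\ell\ge1}\delta_\ell<\eps$, and let
\[
\cS=\{t\in\T:\ |1-e^{i\ell t}|\ge\delta_\ell
\ \text{ for all }\ell\in\N\}.
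\]
The map $t\mapsto\ell t$ preserves measure, and
$|1-e^{it}|\ge2|t|/\pi$ on $[-\pi,\pi]$. So the $\ell$-th condition
removes a set of measure at most $\delta_\ell$, and $|\cS|>1-\eps$.

Suppose that $E(\Lambda)$ has a lower Riesz bound $\gamma$, and that
$\Lambda$ contains a progression of length $N$ and step $\ell$. Let
$n=\lceil N/2\rceil$ and choose $M$ so that $M+k\ell\in\Lambda$ for
$|k|<n$. Take the polynomial with Fej\'er's triangular coefficients,
\[
P(t)=\sum_{|k|<n}(n-|k|)\,e^{i(M+k\ell)t}.
\]
The squares of its coefficients add up to $(2n^3+n)/3$. On the other
hand, $(1-e^{i\ell t})P$ has just $2n$ nonzero coefficients, each
equal to $\pm1$. Therefore
\[
\tfrac23\,n^3\gamma\,\delta_\ell^2
\le\delta_\ell^2\,\|P\|_{L^2(\cS)}^2
\le\|(1-e^{i\ell t})P\|_{L^2(\T)}^2=2n .
\]
Thus $N\le2n\le c^{-1}\sqrt{12/\gamma}\;\ell\log^2(\ell+1)$. This is
false for large $N$ if $\ell=O(N^\alpha)$ with $\alpha<1$. \qed

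\section{Proof of Theorem 2}

Given $\cS$, let $a(n)=|\widehat{\mathbf 1_{\cS}}(n)|^2$. Then
$a(-n)=a(n)$ and $\sum_{n\in\Z}a(n)=|\cS|\le1$. For
$\Lambda\subset\N$ put
\[
W(\Lambda)=\sum_{\substack{\lambda,\mu\in\Lambda\\ \mu<\lambda}}
a(\lambda-\mu).
\]

\begin{lem}
If $W(\Lambda)<\infty$, then $E(\Lambda)$ becomes a RS in $L^2(\cS)$
after the deletion of finitely many frequencies.
\end{lem}

\begin{proof}
The tails of a convergent series tend to zero, so after such a
deletion we have $\sqrt{2W(\Lambda)}\le|\cS|/2$. In the expansion
\[
\Big\|\sum_{\lambda}c_\lambda e^{i\lambda t}\Big\|_{L^2(\cS)}^2
=|\cS|\sum_\lambda|c_\lambda|^2
+\sum_{\lambda\ne\mu}c_\lambda\overline{c_\mu}\,
\widehat{\mathbf 1_{\cS}}(\mu-\lambda)
\]
the last sum has modulus at most
$\sqrt{2W(\Lambda)}\sum|c_\lambda|^2$, by the Cauchy--Schwarz
inequality. Hence $|\cS|/2$ is a lower Riesz bound.
\end{proof}

Property (i) survives a finite deletion, so it is enough to find
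$\Lambda$ satisfying (i) with $W(\Lambda)<\infty$.

Set $b(p)=\sum_{0<k<p^2}a(kp)$. In a progression of length $N$ each
difference occurs fewer than $N$ times, so
\begin{equation}\label{block}
W(\{p,2p,\dots,Np\})\le N\,b(p)\qquad(N\le p^2).
\end{equation}
The term $a(n)$ appears in $b(p)$ only if $p\mid n$ and $p>n^{1/3}$.
At most two primes do this for a given $n\in\N$, whence
\begin{equation}\label{sum}
\sum_p b(p)\le2 .
\end{equation}
Since $\sum1/p=\infty$, it follows that
$\liminf_{p\to\infty}p\,b(p)=0$. Take primes $p_1,p_2,\dots$ with
\[
p_j\,b(p_j)<2^{-j},\qquad p_{j+1}>2p_j^3,
\]
and define
\[
N_j=jp_j,\qquad B_j=\{p_j,2p_j,\dots,N_jp_j\},\qquad
\Lambda=\bigcup_{j\ge1}B_j .
\]
The block $B_j$ has length $N_j$ and step $N_j/j$, which gives (i).
Note that $N_j<p_j^2$, because $j<p_j$.

By \eqref{block}, the pairs lying in a common block contribute at most
$\sum j2^{-j}=2$ to $W(\Lambda)$. For any other pair we have
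$\lambda\in B_j$ and $\mu\in B_i$ with $i<j$, so
$0<\mu<p_i^3<p_j/2$. Such a pair is determined by its difference
$n=\lambda-\mu$. Indeed, $n$ lies in the interval $(p_j/2,\,p_j^3)$,
and these intervals are disjoint, so $n$ determines $j$; then
$\lambda$ is the first multiple of $p_j$ after $n$. These pairs
therefore contribute at most $\sum a(n)\le1$, and $W(\Lambda)\le3$.
\qed

\section{Proof of Theorem 3}

We need Chebyshev's elementary estimate.

\begin{thmA}[\cite{A}, Thm.~4.7]
There is an absolute constant $C_0$ such that, for every $m\in\N$, the
$m$-th prime is at most $C_0\,m\log(m+1)$.
\end{thmA}

Divide the primes, in increasing order, into consecutive groups of
sizes $2^j$, $j=0,1,2,\dots$. In the group of size $2^j$ let $q_j$ be
a prime with the smallest value of $b$. Then $q_j>2^j$, and
$q_j=O((j+1)2^j)$ by Theorem~A. By \eqref{block} and \eqref{sum}, the
blocks $A_j=\{q_j,2q_j,\dots,2^jq_j\}$ satisfy
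\[
\sum_jW(A_j)\le\sum_j2^j\,b(q_j)\le\sum_pb(p)\le2 .
\]
This time we translate the blocks, as in \cite{LO}; this does not
change $W(A_j)$. Since $a(n)\to0$, we can place each $A_j$ so far to
the right of its predecessors that the finitely many pairs joining it
to them contribute less than $2^{-j}$ to $W$. The union $\Lambda$ of
the translated blocks has $W(\Lambda)\le4$.

By Lemma~4, property (ii) holds once the blocks with $j<j_0$ are
discarded, for some $j_0$. Given $N$, take the least $j\ge j_0$ with
$2^j\ge N$. Then $2^j\le2^{j_0+1}N$, so the $j$-th block contains a
progression of length $N$ and step $q_j\le CN\log(N+1)$. \qed

\begin{rem}
With two further classical facts one can avoid the deletion in
Lemma~4, and so make $C$ absolute. If $W(\Lambda)<\infty$, the Gram
operator of $E(\Lambda)$ is $|\cS|I$ plus a Hilbert--Schmidt operator.
It is injective, because $\Lambda\subset\N$ and a nonzero $H^2$
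function cannot vanish on a set of positive measure (F. and M. Riesz).
By the Fredholm alternative it is invertible, so $E(\Lambda)$ itself
is a RS.
\end{rem}

\end{document}
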